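\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sst}{\text{-ss}}
\newcommand{\hq}{/\!\!/}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
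\numberwithin{equation}{section}

\title[Schemes of Modules as Master Spaces]{Schemes of Modules as Master Spaces\\ for Moduli Spaces of Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greb, Ross and Toma realised finitely many moduli spaces of multi-Gieseker-semistable sheaves as GIT quotients of one affine scheme, defined as a closure in a space of quiver representations. We prove that one can use instead the entire scheme of modules of a fixed dimension vector over the endomorphism algebra of an explicit vector bundle. For suitable weights every semistable module comes from a semistable sheaf, and the two moduli stacks agree. This holds on any projective scheme in any characteristic, simultaneously for a compact set of stability conditions, which may be irrational, twisted, or given by mixed products of ample classes. The only further hypothesis is boundedness, which is necessary. We also identify the intermediate quotients, and we obtain all the moduli spaces from the Quot scheme of a single polarisation.
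\end{abstract}

\maketitle

Greb, Ross and Toma proved in \cite{GRT3} that finitely many moduli spaces of multi-Gieseker-semistable sheaves on a projective scheme $X$ are Geometric Invariant Theory (GIT) quotients of a single affine scheme, called a master space. Following \'Alvarez-C\'onsul and King \cite{ACK}, they map the semistable sheaves to a space of quiver representations and define the master space as the closure of the image. We will show that no closure has to be taken: the scheme of \emph{all} modules of a fixed dimension vector over a suitable finite-dimensional algebra is a master space. A change of stability condition for sheaves is then exactly a change of weight in King's moduli problem \cite{King} for that algebra.

Descriptions of moduli of sheaves as full moduli spaces of modules go back to Dr\'ezet and Le Potier \cite{DLP} on $\PP^2$. Maiorana \cite{Mai} treated all polarisations of $\PP^1\times\PP^1$. Both arguments depend on exceptional collections. For one polarisation on a smooth variety in characteristic zero, Behrend, Ciocan-Fontanine, Hwang and Rose \cite{BCHR} showed that the moduli space of sheaves is a union of connected components of a moduli space of truncated graded modules. Like \cite{ACK,GRT1,GRT3}, they test the stability of modules already known to come from sheaves, and then use properness of the moduli space. This gives no information about the remaining modules. Our task is to control these, for many stability conditions at once.

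The stability conditions we allow are the following. Embed $X$ in a product $\PP$ of projective spaces with hyperplane classes $H_1,\dots,H_{j_0}$, and consider sheaves of dimension $d\ge1$ with a fixed multigraded Hilbert polynomial. For $0\le i\le d$ let $\alpha_i$ be a real polynomial in the $H_j$ that has no terms of degree less than $i$, and in which every monomial of degree $i$ has a positive coefficient. Define semistability as Gieseker does, with the Hilbert polynomial replaced by
\begin{equation}\label{eq:alpha}\tag{$*$}
\sum\nolimits_{i=0}^d t^i\int_{\PP}\ch(F)\Td(\PP)\,\alpha_i .
\end{equation}
For homogeneous $\alpha_i$ these are the systems of ample classes on $\PP$ introduced by M\'egy, Pavel and Toma \cite{MPT}, who construct the moduli spaces as proper algebraic spaces, assuming boundedness and characteristic zero. For a suitable embedding, \eqref{eq:alpha} includes multi-Gieseker stability with real, possibly vanishing coefficients, its twisted version from \cite{GRT2}, and stability for real ample classes and for multipolarisations. We encode such a condition by a \emph{stability parameter} $\sigma$, and write $\mathfrak M_\sigma$ and $\mathcal M_\sigma$ for the moduli stack and the moduli space.

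\begin{theorem*}[The scheme of modules is a master space, Theorem \ref{thm:master}]
Let $\Sigma$ be a compact set of stability parameters such that the sheaves semistable for some $\sigma\in\Sigma$ form a bounded set. Then there are a vector bundle $T=\bigoplus_aT_a$ and a dimension vector with the following property. Let $Y$ be the scheme of all $\End(T)$-modules of this dimension vector, and $G$ its base change group. For every $\sigma\in\Sigma$ there is a character $\theta(\sigma)$ of $G$ such that $\Hom(T,-)$ induces isomorphisms
\[
\mathfrak M_\sigma\cong[Y^{\theta(\sigma)\sst}/G],\qquad \mathcal M_\sigma\cong Y\hq_{\theta(\sigma)}G .
\]
\end{theorem*}

Boundedness is necessary, as $Y$ is of finite type. There is also a comparison theorem that holds without it (Theorem \ref{thm:comparison}). This yields the main theorem of \cite{GRT3} under its original boundedness hypothesis, now for compact sets of real parameters and in every characteristic (Corollary \ref{cor:type}). For classical stability no hypothesis remains.

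\begin{corollary*}[One algebra for several polarisations, Corollary \ref{cor:gieseker}]
The stacks of Gieseker-semistable sheaves for finitely many ample line bundles on $X$ are the stacks of all semistable modules of one dimension vector over one finite-dimensional algebra, for different weights.
\end{corollary*}

We also take up two problems raised in the introduction of \cite{GRT3}. The first is to identify the spaces met in passing from one quotient to another. If slope-semistable sheaves are bounded along a path of parameters, we show that every quotient along the corresponding path of weights is again some $\mathcal M_{\sigma'}$. By a theorem of Pavel, Ross and Toma \cite{PRT}, in characteristic zero such a path joins any two polarisations (Corollary \ref{cor:flips}). The second is whether the moduli space for one polarisation can be obtained from Simpson's Quot scheme for another. We prove that it can, using a quasi-projective subscheme that serves all $\sigma\in\Sigma$ (Corollary \ref{cor:quot}).

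The proof has two ingredients. First, the summands of $T$ are dual to direct images of line bundles on a product of projective lines. Such direct images were used by Eisenbud and Schreyer \cite{ES} to construct supernatural bundles. Here they allow us to express each condition \eqref{eq:alpha} by a weight that is positive at all vertices but one. Second, the algebra has many vertices of low degree that carry almost no weight. A compactness argument shows that these force a semistable module to have a presentation of bounded size. The uniform estimates come from Maclagan's theorem on monomial ideals \cite{Mac}, which Haiman and Sturmfels used in a similar spirit for multigraded Hilbert schemes \cite{HS}. The argument gives no effective bound on the size of $T$, and we do not treat systems of ample classes on $X$ that are not of the form \eqref{eq:alpha}.

\subsubsection*{Global Assumption}
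The ground field $k$ is algebraically closed, of any characteristic. Sheaves are coherent, and moduli stacks are taken over $k$-schemes of finite type.

\section{Preliminaries on stability parameters and modules}

\subsection{Hilbert polynomials}\label{sec:hilb}
Fix a closed embedding $X\subset\PP=\PP^{s_1}\times\dots\times\PP^{s_{j_0}}$ and put $s=\sum s_j$. Multiplication of binary linear forms gives finite flat surjections $(\PP^1)^{s_j}\to\PP^{s_j}$. Let
\[
\pi\colon(\PP^1)^s\to\PP
\]
be their product. If $\eta_1,\dots,\eta_s$ are the hyperplane classes of the factors, then $\pi^*H_j$ is the sum of the $\eta_l$ in the $j$-th block. We order $\Z^s$ coordinatewise, and an integer $q$ used as a degree stands for $(q,\dots,q)$. For $a\in\Z^s$ put
\[
T_a:=(\pi_*\mathcal O(a))^\vee|_X .
\]
For a sheaf $F$ on $X$ we have $\Ext^i(T_a,F)=H^i(\pi^*F\otimes\mathcal O(a))$. We call $F$ \emph{$p$-acyclic} if these groups vanish for all $i>0$ and $a\ge p$. The \emph{Hilbert polynomial} of $F$ is
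\begin{equation}\label{eq:RR}
P_F(a):=\chi(T_a,F)=\int\pi^*\ch(F)\prod\nolimits_l\bigl(1+(a_l+1)\eta_l\bigr),
\end{equation}
where $\ch(F)$ is computed on $\PP$.

For $I\subset\{1,\dots,s\}$ write $a^I=\prod_{l\in I}a_l$. The integral in \eqref{eq:RR} identifies the real Chow group of $(\PP^1)^s$ with the span of the monomials $a^I$. Classes $v$ of dimension at most $i$ correspond to polynomials of degree at most $i$, and for $|I|=i$ the coefficient of $a^I$ is then $\int v\,\eta^I$. So the Hilbert polynomial of a sheaf on $X$, or on $(\PP^1)^s$, has degree equal to the dimension of the sheaf, and its top-degree coefficients are non-negative integers. As $\pi^*$ is injective, $P_F$ and $\ch(F)$ determine each other. Moreover, the terms of degree at least $i$ in $P_F$ determine those in the ordinary Hilbert polynomial of $F$ with respect to $\sum H_j$.

From now on $P$ is the Hilbert polynomial of some sheaf of dimension $d\ge1$, and $V$ is the real span of the $a^I$ with $|I|\le d$.

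\subsection{Stability parameters}
\begin{definition}[Stability]
A \emph{stability parameter} is a tuple $\sigma=(\sigma_0,\dots,\sigma_{d-1})$ of linear forms on $V$ such that
\[
\sigma_i(P)=0,\qquad \sigma_i(a^I)=0\ \text{ if }|I|<i,\qquad \sigma_i(a^I)>0\ \text{ if }|I|=i .
\]
For $Q\in V$ put $Q^\sigma(t):=\sum_{i<d}\sigma_i(Q)t^i$. The sign of $Q^\sigma$ means its sign for $t\gg0$. A sheaf $E$ with $P_E=P$ is \emph{$\sigma$-(semi)stable} if $P_F^\sigma\,(\le)\,0$ for all non-zero proper subsheaves $F$. It is \emph{slope-semistable} for $\sigma$ if it is pure and $\sigma_{d-1}(P_F)\le0$ for all $F\subset E$.
\end{definition}

A non-zero sheaf $F$ of dimension less than $d$ has $P_F^\sigma>0$, so semistable sheaves are pure. If $\dim E\le d$, we call $F\subset E$ \emph{saturated} when $E/F$ is zero or pure of dimension $d$. Passing to the saturation increases $P_F^\sigma$, strictly unless $F$ is saturated. A Jordan--H\"older filtration of a semistable sheaf is a maximal chain of subsheaves with $P_F^\sigma=0$, and $S$-equivalence is defined as usual.

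\begin{example}\label{ex:param}
Let $\alpha_0,\dots,\alpha_d$ be as in \eqref{eq:alpha}. Under the identification above,
\[
v\longmapsto\frac1{\deg\pi}\int v\cdot\pi^*\bigl(\Td(\PP)\alpha_i\bigr)
\]
is a linear form $\lambda_i$ on $V$, and $\lambda_i(P_F)$ is the coefficient of $t^i$ in \eqref{eq:alpha}. It vanishes in degrees less than $i$. It is positive on $a^I$ for $|I|=i$, because $\eta^I$ has a positive coefficient in $\pi^*\alpha_i$. Hence
\[
\sigma_i:=\lambda_i-\frac{\lambda_i(P)}{\lambda_d(P)}\lambda_d
\]
is a stability parameter, and it defines the same notion of (semi)stability as \eqref{eq:alpha}.

Given a compact subset $K$ of the real ample cone of $X$, choose very ample $H_j$ that span $N^1(X)_\R$ and generate a cone containing $K$ in its interior. The classes in $K$ are then combinations of the $H_j$ with coefficients in a compact subset of $\R_{>0}^{j_0}$. For $\omega_l\in K$, real divisor classes $\beta_l$, and $c_l\ge0$ with $\sum c_l=1$, the choice $\alpha_i=\sum_lc_l\,\omega_l^i\,e^{\beta_l}/i!$ gives twisted multi-Gieseker stability. In particular, all the parameters of \cite{GRT3} for a fixed collection of line bundles, degenerate or not, lie in one compact set of stability parameters. One may also take for $\alpha_i$ any product of $i$ classes from $K$.
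\end{example}

\subsection{Modules}
Fix an integer $p\ge0$ such that $P(a)>0$ for all $a\ge p$. A \emph{module} is a graded vector space $M=\bigoplus_{a\ge p}M_a$ with associative and unital maps $M_a\otimes\Hom(T_b,T_a)\to M_b$. Its \emph{Hilbert function} is $h_M(a)=\dim M_a$. A sheaf $F$ on $X$ gives the module
\[
\Gamma(F):=\bigoplus\nolimits_{a\ge p}\Hom(T_a,F).
\]
By Yoneda's lemma the modules $\Gamma(T_a)$, $a\ge p$, are projective. We call their finite direct sums \emph{free}.

Let $S$ be the $\Z^s$-graded coordinate ring of $(\PP^1)^s$. A form of degree $b$ gives a map $T_{a+b}\to T_a$, so every module is a graded $S$-module. Each $\Gamma(F)$ is finitely generated over $S$. Thus a module is finitely generated if and only if it is so over $S$, and it is then Noetherian.

The functor $\Gamma$ has a right exact left adjoint $N\mapsto\widetilde N$, which sends $\Gamma(T_a)$ to $T_a$. Let $N$ be finitely generated. Using a free presentation, one sees that $\pi^*\widetilde N$ is the sheaf associated with the $S$-module $N$. Since $\pi$ is faithfully flat, it follows that $N\mapsto\widetilde N$ is exact, that $\widetilde{\Gamma(F)}=F$, and that $N\to\Gamma(\widetilde N)$ is bijective in degrees $a\gg0$. We write $P_N=P_{\widetilde N}$, so that $h_N(a)=P_N(a)$ for $a\gg0$. For $F\subset\widetilde N$ put
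\[
N^F:=\ker\bigl(N\to\Gamma(\widetilde N/F)\bigr).
\]
This submodule has associated sheaf $F$, and $\Gamma(E)^F=\Gamma(F)$. All of this applies equally with coefficients in a Noetherian $k$-algebra.

\subsection{Boundedness}\label{sec:bounded}
A set of modules is \emph{bounded} if its members occur as closed fibres of one finitely generated module with coefficients in a $k$-algebra of finite type. We will use the following standard consequences of generic flatness, Serre vanishing and Noetherian induction.
\begin{itemize}
\item The members of a bounded set have finitely many Hilbert functions and are generated over $S$ in bounded degrees. For each $i$ they have free resolutions whose first $i$ terms are generated in bounded degrees.
\item The functors $\Gamma$ and $N\mapsto\widetilde N$ preserve boundedness. So does taking kernels and images of homomorphisms between members of bounded sets.
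\item The members of a bounded set of sheaves are $p$-acyclic for $p\gg0$.
\end{itemize}
We also need Grothendieck's lemma \cite[Lemma 1.7.9]{HL}: the purely $d$-dimensional quotients of the members of a bounded set of $d$-dimensional sheaves form a bounded set, provided their slopes are bounded above. For unbounded sets of quotients we use the next result.

\begin{lemma}\label{lem:wqo}
Every sequence of graded quotients of a fixed finitely generated graded $S$-module has a subsequence $(N_i)$ such that, for $i<j$, the difference $h_{N_j}-h_{N_i}$ is the Hilbert function of a finitely generated graded $S$-module. Every set of such quotients has a finite subset such that each Hilbert function in the set is pointwise at least one of those in the subset.
\end{lemma}
\begin{proof}
We may assume that the fixed module is $\bigoplus_lS(-b_l)$. Passing to initial submodules, we may assume that $N_i=\bigoplus_l(S/J_{il})(-b_l)$ with monomial ideals $J_{il}$. By \cite[Theorem 1.1]{Mac}, any infinite set of monomial ideals contains two that are comparable under inclusion. With the ascending chain condition and Ramsey's theorem, this gives a subsequence in which $J_{il}\supset J_{jl}$ for $i<j$ and all $l$. The first statement follows. If the second were false, we could choose a sequence with $h_{N_j}\not\ge h_{N_i}$ for all $i<j$, contradicting the first.
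\end{proof}

\subsection{The scheme of modules}\label{sec:king}
For an integer $q\ge p$ put
\[
T:=\bigoplus\nolimits_{p\le a\le q}T_a,\qquad A:=\End(T),\qquad G:=\prod\nolimits_{p\le a\le q}GL_k(P(a)).
\]
Let $Y=Y_q$ be the scheme of right $A$-module structures on $\bigoplus_{p\le a\le q}k^{P(a)}$ in which the idempotent of $T_a$ projects onto $k^{P(a)}$. It is the affine $G$-scheme defined by the multiplication table of $A$. Every module $N$ restricts to an $A$-module $N|_q:=\bigoplus_{a\le q}N_a$, and $\Gamma(E)|_q=\Hom(T,E)$.

A \emph{weight} is a linear form $\theta(h)=\sum_{p\le a\le q}\theta_ah(a)$ with $\theta_a\in\R$ and $\theta(P)=0$. We write $\theta(M)$ for $\theta(h_M)$. A point $M\in Y$ is \emph{$\theta$-(semi)stable} if $\theta(M')\,(\le)\,0$ for all non-zero proper submodules $M'$. This depends only on the signs of $\theta$ on the finitely many integral functions $0\le h\le P$, and there is always an integral weight with the same signs.

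For integral $\theta$, King \cite[\S\S3--4]{King} proves that this notion is GIT-(semi)stability for the character $\prod_a\det(g_a)^{-\theta_a}$. The good quotient $Y\hq_\theta G=Y^{\theta\sst}\hq G$ is projective, and its points are the $S$-equivalence classes of semistable modules.

\subsection{Families}
The following lemma is a variant of the embedding results of \cite{ACK,BCHR}.

\begin{lemma}\label{lem:families}
Let $\cB$ be a bounded set of modules. For $q\gg0$ the following holds.
\begin{enumerate}
\item Let $\mathcal U$ be a flat family of $A$-modules whose closed fibres have the form $N|_q$ with $N\in\cB$. Then $\mathcal U\otimes_AT$ is a flat family of sheaves, with fibres $\widetilde N$.
\item The functor $\Hom(T,-)$ is an equivalence from flat families of $p$-acyclic sheaves $E$ with $\Gamma(E)\in\cB$ to flat families of the corresponding $A$-modules $\Hom(T,E)$.
\end{enumerate}
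\end{lemma}
\begin{proof}
Choose $q$ so that each $N\in\cB$ has an exact sequence $C_2\to C_1\to C_0\to N\to0$ with $C_i$ free and generated in degrees at most $q$. Then the $C_i|_q$ are projective $A$-modules. Let $\Lambda$ be the local ring of a closed point of the base. By flatness and Nakayama's lemma, the restricted sequence lifts to an exact sequence
\[
C_2|_q\otimes\Lambda\to C_1|_q\otimes\Lambda\to C_0|_q\otimes\Lambda\to\mathcal U_\Lambda\to0 .
\]
Applying $-\otimes_A\Gamma(T)$ gives a complex $C_2\otimes\Lambda\to C_1\otimes\Lambda\to C_0\otimes\Lambda$. In each degree it consists of finite free $\Lambda$-modules, and its closed fibre is exact in the middle. Its cokernel is therefore flat, with closed fibre $N$. The associated sheaf is $\mathcal U_\Lambda\otimes_AT$, which proves (1).

In (2), the functor $\Hom(T,-)$ preserves flatness and commutes with base change, by acyclicity. By (1), the unit and counit of the adjunction with $-\otimes_AT$ are maps of flat families that are isomorphisms on closed fibres. Hence they are isomorphisms.
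\end{proof}

\section{Weights attached to stability parameters}

\subsection{Setup}
Fix a compact set $\Sigma$ of stability parameters. No boundedness hypothesis on semistable sheaves is made in this section or the next. Define
\[
\ell(Q):=\lim_{q\to\infty}Q(q)/P(q)\qquad(Q\in V).
\]
This form vanishes in degrees less than $d$ and is positive on the monomials of degree $d$. We set $\sigma_d:=\ell$ for all $\sigma$.

Let $I$ and $J$ run through the subsets of $\{1,\dots,s\}$ with at most $d$ elements. The matrix $B=(\lambda^{-|I\triangle J|})_{I,J}$ tends to the identity as $\lambda\to\infty$. Fix an integer $\lambda\ge2$ such that $B$ is invertible and the vector $B^{-1}\bigl(\sigma_{|I|}(a^I)\bigr)_I$ has positive entries for all $\sigma\in\Sigma$. Let $\xi_J\in\mathbb Q^s$ have entries $\lambda$ on $J$ and $\lambda^{-1}$ elsewhere, so that
\begin{equation}\label{eq:xi}
\xi_J^I=\lambda^{|J|}B_{IJ}.
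\end{equation}

Let $n$ be a positive multiple of $\lambda$ with $p\le n/\lambda$ and $n\lambda<q$. For $\sigma\in\Sigma$ define $\theta_\sigma:=\mu-\nu+\kappa$, where
\[
\mu(h)=\sum\nolimits_Jw_J\,h(n\xi_J),\qquad \nu(h)=\frac{h(q)}{P(q)},\qquad \kappa(h)=2^{-q}\sum\nolimits_{p\le a\le q}h(a),
\]
and the real numbers $w_J$ are chosen so that
\begin{equation}\label{eq:theta}
\theta_\sigma(Q)=n^{-d}Q^\sigma(n)\qquad\text{for all }Q\in V .
\end{equation}
By \eqref{eq:xi} there is exactly one such choice. Note that $\theta_\sigma(P)=0$ and that $\sigma\mapsto\theta_\sigma$ is affine.

The phrase ``for $q\gg n\gg0$'' will mean: for all large multiples $n$ of $\lambda$, and all $q$ that are large in terms of $n$, with thresholds independent of $\sigma\in\Sigma$. The symbol $o(1)$ denotes a quantity that tends to zero as $q\to\infty$ with $n$ fixed, uniformly in $\sigma$ and in the modules under consideration.

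\begin{lemma}\label{lem:weights}
There is a constant $c>0$ such that for $q\gg n\gg0$ the following holds.
\begin{enumerate}
\item We have $w_J\ge cn^{-d}$ for all $J$.
\item If $h\ge0$ is a non-zero function on $\{p\le a\le q\}$ with $h(q)=0$, then $\theta_\sigma(h)>0$.
\item If $h$ is non-zero, $0\le h(a)\le h(q)$ for all $a$, and $h(n\xi_J)=0$ for all $J$, then $\theta_\sigma(h)<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:theta}, for fixed $Q\in V$ we have
\begin{equation}\label{eq:mu}
\mu(Q)=\ell(Q)+n^{-d}Q^\sigma(n)+o(1).
\end{equation}
Take $Q=a^I$ and multiply by $n^{d-|I|}$. Since $\sigma_i(a^I)=0$ for $i>|I|$, we get
\[
\sum\nolimits_JB_{IJ}\,\lambda^{|J|}n^dw_J=\sigma_{|I|}(a^I)+O(1/n)+o(1).
\]
Now (1) follows from the choice of $\lambda$ and the compactness of $\Sigma$, and it implies (2). Statement (3) holds as soon as $2^{-q}(q-p+1)^s<1/P(q)$.
\end{proof}

Suppose $N$ runs through finitely generated modules with $\dim\widetilde N\le d$ that have finitely many Hilbert functions. For $n\gg0$, the functions $h_N$ and $P_N$ agree in the degrees $n\xi_J$ and $q$. Both grow polynomially, so
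\begin{equation}\label{eq:asymp}
\theta_\sigma(N)=n^{-d}P_N^\sigma(n)+o(1).
\end{equation}

\subsection{The main technical result}
\begin{definition}[Relevant subsheaves]
A saturated subsheaf $F$ of a sheaf of dimension at most $d$ is \emph{relevant} if $\sigma_{d-1}(P_F)\ge0$ for some $\sigma\in\Sigma$.
\end{definition}

\begin{proposition}[Submodules of maximal weight and semistable modules]\label{prop:main}
\leavevmode
\begin{enumerate}
\item Let $\cB$ be a bounded set of modules $N$ with $\dim\widetilde N\le d$. For $q\gg n\gg0$, all $\sigma\in\Sigma$ and all $N\in\cB$, every submodule of $N|_q$ on which $\theta_\sigma$ is maximal equals $N^F|_q$ for a relevant $F\subset\widetilde N$.
\item There is a bounded set $\cB_0$ of modules with Hilbert function $P$ such that, for $q\gg n\gg0$ and all $\sigma\in\Sigma$, every $\theta_\sigma$-semistable closed point of $Y_q$ is isomorphic to $N|_q$ for some $N\in\cB_0$.
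\end{enumerate}
\end{proposition}

The essential point in (2) is that $\cB_0$ does not depend on $n$ or $q$.

\section{Proof of the main technical result}

The first statement is an estimate for modules that are given in advance. We prove it in Section \ref{sec:first}. In Section \ref{sec:second} we deduce the second statement from it by letting $q$ tend to infinity.

\subsection{Submodules of maximal weight}\label{sec:first}
Throughout this subsection, $\cB$ is as in Proposition \ref{prop:main}(1).

\begin{lemma}\label{lem:dichotomy}
Let $N$ run through $\cB$ and $F$ through the saturated subsheaves of $\widetilde N$.
\begin{enumerate}
\item The relevant $F$, and the corresponding modules $N^F$, form bounded sets.
\item There are an integer $a_0$ and finitely many $Q\in V$, each with $\sigma_{d-1}(Q)<0$ for all $\sigma\in\Sigma$, such that for every $F$ that is not relevant one of these $Q$ satisfies
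\[
\ell(Q)=\ell(P_F)\quad\text{and}\quad h_{N^F}(a)\le Q(a)\ \text{ for all }a\ge a_0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficients of degree $d$ in $P_F$ and in $P_N-P_F$ are non-negative integers. After dividing into finitely many cases, we may therefore fix $h_N$ and the degree $d$ part of $P_F$. The modules $N/N^F$ are quotients of one finitely generated $S$-module, so Lemma \ref{lem:wqo} applies to them.

Suppose there are relevant $F_1,F_2,\dots$ for which the degree $d-1$ parts of the $P_{F_i}$ are distinct. After passing to a subsequence, $P_{F_1}-P_{F_i}$ is the Hilbert polynomial of an $S$-module. It has degree at most $d-1$, so its coefficients of degree $d-1$ are non-negative integers. For some $\sigma\in\Sigma$, depending on $i$, we have
\[
\sigma_{d-1}(P_{F_1}-P_{F_i})\le\sigma_{d-1}(P_{F_1}).
\]
On $\Sigma$ the right side is bounded above, and the numbers $\sigma_{d-1}(a^I)$ with $|I|=d-1$ have a positive lower bound. So those coefficients are bounded, a contradiction. Hence for relevant $F$ the non-zero pure quotients $\widetilde N/F$ have finitely many slopes. Grothendieck's lemma and Section \ref{sec:bounded} now give (1).

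For (2), apply the second part of Lemma \ref{lem:wqo} to the modules $N/N^F$ with $F$ not relevant. It gives finitely many of the functions $h_{N^F}$ that bound all the others from above. Take their Hilbert polynomials.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(1)]
Let $W\subset N|_q$ have maximal weight. In particular $\theta_\sigma(W)\ge0$. Let $N'\subset N$ be generated by the spaces $W_{n\xi_J}$, and let $F$ be the saturation of $\widetilde{N'}$ in $\widetilde N$. Then $N'|_q\subset W$ and $N'\subset N^F$. For fixed $n$, the modules $N'$ that can occur form a bounded set, and $\ell(P_{N'})=\ell(P_F)$. Therefore
\begin{equation}\label{eq:W}
\theta_\sigma(W)\le\mu(W)-\nu(N')+\kappa(N)=\mu(W)-\ell(P_F)+o(1).
\end{equation}

Suppose $F$ is not relevant, and take $Q$ from Lemma \ref{lem:dichotomy}(2). As the $w_J$ are positive, $\mu(W)\le\mu(N^F)\le\mu(Q)$. By \eqref{eq:mu} and \eqref{eq:W},
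\[
\theta_\sigma(W)\le n^{-d}Q^\sigma(n)+o(1).
\]
There are finitely many $Q$, and $\sigma_{d-1}(Q)$ is negative on the compact set $\Sigma$. So the right side is negative for $q\gg n\gg0$, a contradiction.

Thus $F$ is relevant, and $N^F$ lies in a bounded set independent of $n$. In particular $\theta_\sigma(N^F)=\mu(N^F)-\ell(P_F)+o(1)$. If one of the inclusions $W_{n\xi_J}\subset N^F_{n\xi_J}$ were strict, then \eqref{eq:W} and Lemma \ref{lem:weights}(1) would give
\[
\theta_\sigma(N^F)-\theta_\sigma(W)\ge cn^{-d}+o(1)>0 .
\]
So they are all equalities. For $n\gg0$ the $S$-module $N^F$ is generated in degrees at most $n/\lambda$, and it follows that $N^F_q\subset W_q$.

Put $W_0=W\cap N^F|_q$, $U'=N^F|_q/W_0$ and $U''=W/W_0$. Maximality of $W$ says that $\theta_\sigma(U')\le\theta_\sigma(U'')$. We have $U'_q=0$, so $\theta_\sigma(U')>0$ unless $U'=0$. The module $U''$ vanishes in the degrees $n\xi_J$ and embeds in $\Gamma(\widetilde N/F)|_q$. A general form in $S_{q-a}$ vanishes at no associated point of $\pi^*(\widetilde N/F)$, so it maps $U''_a$ injectively to $U''_q$. By Lemma \ref{lem:weights}(3), $\theta_\sigma(U'')<0$ unless $U''=0$. Hence $U'=U''=0$, that is, $W=N^F|_q$.
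\end{proof}

\begin{corollary}\label{cor:test}
There is an integer $g$, depending only on $\cB$ and $\Sigma$, such that the following holds for $q\gg n\gg0$. Let $N\in\cB$, let $M\in Y_q$ be $\theta_\sigma$-semistable, and let $f\colon N|_q\to M$ be a homomorphism that is injective in degrees at most $g$. Then $\theta_\sigma(N)\le0$. If equality holds, $f$ is injective.
\end{corollary}
\begin{proof}
Choose $g$ so that the modules $N^F$ with $F$ relevant are generated in degrees at most $g$. Let $W\subset N|_q$ have maximal weight. Since $\theta_\sigma(f(W))\le0$, the submodule $W\cap\ker f$ also has maximal weight. It therefore equals some $N^F|_q$ with $F$ relevant. It vanishes in degrees at most $g$, so it is zero. Thus the maximal weight is zero. If $\theta_\sigma(N)=0$, we may take $W=N|_q$, and we get $\ker f=0$.
\end{proof}

\subsection{Semistable modules}\label{sec:second}
Let $N$ be a non-zero finitely generated module over an extension field of $k$, with $h_N\le P$. Then $\dim\widetilde N\le d$. Call $N$ \emph{excessive} if $\widetilde N$ is zero, or has dimension less than $d$, or satisfies $\sigma_{d-1}(P_N)>0$ for all $\sigma\in\Sigma$. A given excessive module satisfies
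\begin{equation}\label{eq:excessive}
\theta_\sigma(N)>0\qquad\text{for }q\gg n\gg0\text{ and all }\sigma\in\Sigma .
\end{equation}
If $\widetilde N=0$, this is Lemma \ref{lem:weights}(2). Otherwise $P_N^\sigma$ has degree $\min(\dim\widetilde N,d-1)$, its leading coefficient has a positive lower bound on $\Sigma$, and \eqref{eq:asymp} applies.

\begin{lemma}\label{lem:fg}
Let $M$ be a module with Hilbert function $P$ over an extension field $K$ of $k$. If $M$ has no excessive submodule, then $M$ is finitely generated.
\end{lemma}
\begin{proof}
Let $N_l\subset M$ be generated by the elements of degree at most $l$. The sheaves $F_l=\widetilde{N_l}$ form an increasing chain. If $F\subset F_l$ is zero or has dimension less than $d$, then $N_l^F=0$, as it would otherwise be excessive. So $F_l$ is pure of dimension $d$, and $N_l\subset\Gamma(F_l)$.

The coefficients of degree $d$ in $P_{F_l}$ are non-decreasing non-negative integers. They are bounded because $h_{N_l}\le P$, so they are eventually constant. From then on, the coefficients of degree $d-1$ increase by non-negative integers. If they were not eventually constant, $\sigma_{d-1}(P_{F_l})$ would tend to infinity uniformly on $\Sigma$, and some $N_l$ would be excessive. So there is an $l_0$ such that, for all $l\ge l_0$, the quotient $F_l/F_{l_0}$ is zero or has dimension at most $d-2$.

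On $\PP_K$ write $F^D=\mathcal Ext^{s-d}(F,\omega_{\PP_K})$. The sheaves $\mathcal Ext^i(F_l/F_{l_0},\omega_{\PP_K})$ vanish for $i\le s-d+1$, so $F_l^D=F_{l_0}^D$. A pure sheaf embeds in its double dual; for both facts see \cite[Propositions 1.1.6 and 1.1.10]{HL}. The chain therefore lies in the coherent sheaf $F_{l_0}^{DD}$ and stabilises at some $E$. Hence $M=\bigcup_lN_l$ is a submodule of the Noetherian module $\Gamma(E)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(2)]
Restriction makes the $Y_q$ into an inverse system of affine schemes. Let $Y_\infty$ be its limit. A point $y\in Y_\infty$ with residue field $K$ gives a module $M_y$ over $K$ with Hilbert function $P$. By Lemma \ref{lem:fg} we can choose a finitely generated submodule $N_y\subset M_y$ that is either excessive or equal to $M_y$.

We spread $N_y$ out. Choose a finite presentation of it. The field $K$ is the union of the residue fields of the images $y_l\in Y_l$. So for some $l$ the generators and relations have degrees at most $l$, and both the coordinates of the generators in $M_y$ and the coefficients of the relations lie in $k(y_l)$. They are regular functions on an integral affine locally closed subscheme $U\subset Y_l$ with generic point $y_l$. After shrinking $U$, the presentation defines a module $\mathcal N$ that is flat over $U$. Its closed fibres form a bounded set $\cB_y$, and they all have the Hilbert function of $N_y$.

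Whenever $q\ge l$ and $M\in Y_q$ lies over $u\in U$, the generators define a homomorphism $f\colon\mathcal N_u|_q\to M$. Take $g\ge l$ as in Corollary \ref{cor:test} for $\cB_y$. Let $Z_y\subset Y_g$ be the set of points over $U$ at which $f$ is injective. It is locally closed and contains $y_g$.

The preimages of the sets $Z_y$ are constructible and cover $Y_\infty$. The constructible topology of an affine scheme is quasi-compact \cite[Tag 0901]{SP}, so finitely many of them suffice. The preimages of these finitely many sets cover $Y_q$ for $q\gg0$. To see this, pull them back to a common $Y_{g'}$ and write the complement of their union as the image of an affine scheme $D$ of finite type. The coordinate rings of $D\times_{Y_{g'}}Y_q$ have direct limit zero, so one of them is zero.

Let $\cB_0$ be the union of the $\cB_y$ over those of the finitely many $y$ for which $N_y=M_y$. Take $q\gg n\gg0$ so that Corollary \ref{cor:test} holds for each of the finitely many $\cB_y$, and \eqref{eq:excessive} holds for each excessive $N_y$ among them. A $\theta_\sigma$-semistable closed point $M\in Y_q$ lies over one of the $Z_y$. It therefore receives a map $f\colon N|_q\to M$ as in Corollary \ref{cor:test}, with $N\in\cB_y$. We get $\theta_\sigma(N)\le0$, so $N_y$ is not excessive. Hence $N\in\cB_0$ and $h_N=P$. Then $\theta_\sigma(N)=0$, so $f$ is injective, and it is an isomorphism by equality of dimensions.
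\end{proof}

\section{The master space}

We first compare the two notions of stability, without assuming that semistable sheaves are bounded.

\begin{theorem}[Comparison of semistability]\label{thm:comparison}
Let $\Sigma$ be a compact set of stability parameters, and let $\cF$ be a bounded set of $p$-acyclic sheaves with Hilbert polynomial $P$. Put $\cB=\cB_0\cup\Gamma(\cF)$. For $q\gg0$ there are integral weights $\theta(\sigma)$, $\sigma\in\Sigma$, with the following properties.
\begin{enumerate}
\item Every $\theta(\sigma)$-semistable closed point of $Y$ is isomorphic to $N|_q$ for some $N\in\cB$, where $E=\widetilde N$ is $\sigma$-semistable and $N\subset\Gamma(E)$. If $E$ is $p$-acyclic, then $N=\Gamma(E)$.
\item If $E\in\cF$ is not $\sigma$-semistable, then $\Hom(T,F)$ has positive weight for some relevant $F\subset E$.
\item Suppose $E$ is $\sigma$-semistable and its $S$-equivalence class is contained in $\cF$. Then $\Hom(T,E)$ is $\theta(\sigma)$-semistable, and $F\mapsto\Hom(T,F)$ is an order isomorphism from the subsheaves with $P_F^\sigma=0$ to the submodules of weight zero.
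\end{enumerate}
\end{theorem}
\begin{proof}
Let $N$ run through $\cB$ and $F$ through the relevant subsheaves of $\widetilde N$. By Lemma \ref{lem:dichotomy}(1), the modules $N^F$ have finitely many Hilbert functions. The signs of the polynomials $P_F^\sigma$ therefore divide $\Sigma$ into finitely many classes. Choose a representative of each class. If $\sigma'$ represents the class of $\sigma$, let $\theta(\sigma)$ be an integral weight with the same signs as $\theta_{\sigma'}$, as in Section \ref{sec:king}.

As there are finitely many representatives, for $q\gg n\gg0$ both parts of Proposition \ref{prop:main} hold, together with the following statements.
\begin{enumerate}
\item[(a)] If $P_F^\sigma\ne0$, the weight of $N^F$ has the sign of $P_F^\sigma$, by \eqref{eq:asymp}.
\item[(b)] If $P_F^\sigma=0$ and $h_{N^F}=P_F$, the weight of $N^F$ is zero, by \eqref{eq:theta}.
\item[(c)] If $F=0$ and $N^F\ne0$, the weight of $N^F$ is positive, by \eqref{eq:excessive}.
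\end{enumerate}
Fix such an $n$, and let $q$ be large.

A sheaf that is not $\sigma$-semistable has a saturated subsheaf with $P_F^\sigma>0$, and such an $F$ is relevant. So (a) gives (2). With Proposition \ref{prop:main}(2), it also shows that a semistable point is $N|_q$ with $E=\widetilde N$ semistable. Then $E$ is pure, so its zero subsheaf is relevant, and (c) shows that $N\to\Gamma(E)$ is injective. If $E$ is $p$-acyclic, both modules have Hilbert function $P$. This proves (1).

In (3), a subsheaf with $P_F^\sigma=0$ is saturated and relevant. It is $p$-acyclic because $F\oplus E/F\in\cF$. By (a) and (b), every relevant $F$ gives a submodule of weight at most zero, with equality exactly when $P_F^\sigma=0$. By Proposition \ref{prop:main}(1), the maximal weight is zero and no other submodule attains it. Finally, $\Gamma(F)$ is generated in degrees at most $q$, so the correspondence reflects inclusions.
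\end{proof}

\begin{theorem}[The scheme of modules is a master space]\label{thm:master}
Let $\Sigma$ be a compact set of stability parameters. Assume that the sheaves on $X$ with Hilbert polynomial $P$ that are semistable for some $\sigma\in\Sigma$ form a bounded set. Then for $q\gg p\gg0$ there are integral weights $\theta(\sigma)$, $\sigma\in\Sigma$, such that $\Hom(T,-)$ is an isomorphism of stacks
\[
\mathfrak M_\sigma\xrightarrow{\ \sim\ }[Y^{\theta(\sigma)\sst}/G].
\]
It identifies stable objects and $S$-equivalence classes. In particular, the projective scheme $Y\hq_{\theta(\sigma)}G$ is the moduli space $\mathcal M_\sigma$.
\end{theorem}
\begin{proof}
Let $\cF$ be the bounded set in the statement, and choose $p$ so that its members are $p$-acyclic. By Theorem \ref{thm:comparison}(1) and (3), the $\theta(\sigma)$-semistable closed points of $Y$ are exactly the modules $\Hom(T,E)$ with $E$ a $\sigma$-semistable sheaf. Lemma \ref{lem:families}(2) gives the isomorphism of stacks.

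By Theorem \ref{thm:comparison}(3), Jordan--H\"older filtrations correspond. So do their graded objects, since the terms of such a filtration are $p$-acyclic. A good quotient is categorical, so $Y\hq_{\theta(\sigma)}G$ corepresents the moduli functor.
\end{proof}

\begin{remark}[Obstruction spaces]
Fix $i_0$. For $q\gg0$ and $E,E'\in\cF$ we have
\[
\Ext^i_A\bigl(\Hom(T,E),\Hom(T,E')\bigr)\cong\Ext^i_X(E,E')\qquad(i\le i_0);
\]
compare \cite{BCHR}. Indeed, take a free resolution of $\Gamma(E)$ whose first $i_0+2$ terms are generated in degrees at most $q$. These terms restrict to the beginning of a projective resolution over $A$. The associated complex of sheaves resolves $E$ by bundles that have no higher Ext groups with $E'$. So in this range both sides are computed by the same complex.
\end{remark}

\begin{corollary}[One algebra for several polarisations]\label{cor:gieseker}
Let $L_1,\dots,L_r$ be ample line bundles on $X$, and embed $X$ as in Example \ref{ex:param} with $K=\{L_1,\dots,L_r\}$. For $q\gg p\gg0$ and each $i$, the stack of $L_i$-Gieseker-semistable sheaves with Hilbert polynomial $P$ is isomorphic to $[Y^{\theta_i\sst}/G]$ for some weight $\theta_i$.
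\end{corollary}
\begin{proof}
Gieseker-semistable sheaves with fixed Hilbert polynomial are bounded in every characteristic \cite[Theorem 4.4]{Lan}, so Theorem \ref{thm:master} applies.
\end{proof}

In \cite{GRT3} one fixes a topological type $\tau$, that is, the homological Todd class modulo algebraic equivalence. It determines the Hilbert polynomial, is additive, and is locally constant in flat families \cite[\S1]{GRT1}. By Example \ref{ex:param}, the next statement contains the main theorem of \cite{GRT3}.

\begin{corollary}[Fixed topological type]\label{cor:type}
Let $\Sigma$ be compact, and assume only that the sheaves of type $\tau$ that are semistable for some $\sigma\in\Sigma$ form a bounded set. Then for $q\gg p\gg0$ each moduli space $\mathcal M_\sigma(\tau)$ is a union of connected components of $Y\hq_{\theta(\sigma)}G$. It equals $Y_\tau\hq_{\theta(\sigma)}G$ for a closed invariant subscheme $Y_\tau\subset Y$ independent of $\sigma$.
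\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:comparison} with this bounded set as $\cF$. By Lemma \ref{lem:families}(1), the open set $U=\bigcup_\sigma Y^{\theta(\sigma)\sst}$ carries a flat family of sheaves. The locus $U_\tau$ where its type is $\tau$ is invariant, open and closed in $U$. The proof of Theorem \ref{thm:master} identifies $[(U_\tau\cap Y^{\theta(\sigma)\sst})/G]$ with the stack of $\sigma$-semistable sheaves of type $\tau$. Let $Y_\tau$ be the scheme-theoretic closure of $U_\tau$. Then $Y_\tau\cap U=U_\tau$, and both claims follow.
\end{proof}

\section{Intermediate spaces and Simpson's Quot scheme}

\subsection{Intermediate spaces}
So far we have used only finitely many of the weights $\theta_\sigma$. We now describe the quotients for all of them. The parameter $\sigma'$ below is twisted in general. The idea of resolving a wall by twisted stability conditions is due to Matsuki and Wentworth \cite{MW}, and was developed further in \cite{GRT2}.

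\begin{theorem}[All intermediate quotients are moduli of sheaves]\label{thm:intermediate}
Let $\Sigma$ be compact, and assume that the set $\cF$ of sheaves with Hilbert polynomial $P$ that are slope-semistable for some element of $\Sigma$ is bounded. Then for $q\gg n\gg p\gg0$ and every $\sigma\in\Sigma$ there is a stability parameter $\sigma'$ with
\[
[Y^{\theta_\sigma\sst}/G]\cong\mathfrak M_{\sigma'} .
\]
If $\Sigma$ is convex, the weights $\theta_\sigma$ form a convex set.
\end{theorem}
\begin{proof}
The last sentence holds because $\sigma\mapsto\theta_\sigma$ is affine. By Lemma \ref{lem:dichotomy}(1), we can choose $p$ so that the members of $\cF$ and their relevant subsheaves are $p$-acyclic. Put $\cB=\cB_0\cup\Gamma(\cF)$. Let $\mathcal S$ be the finite set of Hilbert polynomials of relevant subsheaves of the $\widetilde N$ with $N\in\cB$.

\emph{Step 1. For $n\gg0$ and each $\sigma\in\Sigma$ there is a parameter $\sigma'$ such that $Q^{\sigma'}$ has the sign of the number $Q^\sigma(n)$ for all $Q\in\mathcal S$, and $\sigma'_{d-1}=\bar\sigma_{d-1}$ for some $\bar\sigma\in\Sigma$.}

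If $d=1$, take $\sigma'=\sigma$. Let $d\ge2$. The signs on $\mathcal S$ divide the space of linear forms on $V$ that vanish on $P$ into finitely many relatively open polyhedral cones. Put $\vartheta_{\sigma,n}=\sum_{i<d}n^i\sigma_i$. It suffices to treat a cone $C$ that contains forms $\vartheta_{\sigma,n}$ with $n$ arbitrarily large. Take a sequence of such forms with $n\to\infty$ and $\sigma\to\bar\sigma\in\Sigma$.

The form $\sigma'_{d-1}:=\bar\sigma_{d-1}$ is the limit of $n^{1-d}\vartheta_{\sigma,n}$, so it lies in $\overline C$. For $0<i<d-1$, restrict forms to polynomials of degree at most $i$. There $n^{-i}\vartheta_{\sigma,n}$ converges to $\bar\sigma_i$. The image of $\overline C$ under restriction is polyhedral, hence closed. So some $\sigma'_i\in\overline C$ agrees with $\bar\sigma_i$ in degrees at most $i$. Finally, let $\sigma'_0\in C$ be any member of the sequence. Then $\sigma'$ is a stability parameter. For $Q\in\mathcal S$, each $\sigma'_i(Q)$ is zero or has the sign prescribed by $C$, and $\sigma'_0(Q)$ has exactly that sign.

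\emph{Step 2. For $q\gg n\gg0$, every $\theta_\sigma$-semistable closed point is $\Hom(T,E)$ with $E\in\cF$.}

By Proposition \ref{prop:main}(2) the point is $N|_q$ with $N\in\cB_0$. Put $E=\widetilde N$, and let $F$ be the saturation of zero in $E$. It is relevant, and $N^F$ is zero or excessive. By \eqref{eq:excessive} it is zero, so $E$ is pure and $N\subset\Gamma(E)$.

Suppose $E\notin\cF$. The maximum of $\sigma_{d-1}(P_F)$ over the relevant $F\subset E$ is then a positive continuous function of $\sigma\in\Sigma$. Since $\mathcal S$ is finite, only finitely many such functions occur, and they have a common positive lower bound. By \eqref{eq:asymp}, some $N^F$ has positive weight, a contradiction. So $E\in\cF$, and $N=\Gamma(E)$ by acyclicity.

\emph{Step 3.} Let $E\in\cF$ and let $F\subset E$ be relevant. By \eqref{eq:theta} and Step 1, the weight of $\Hom(T,F)$ has the sign of $P_F^{\sigma'}$. Because $\sigma'_{d-1}=\bar\sigma_{d-1}$, all $\sigma'$-semistable sheaves lie in $\cF$, and $\sigma'$-semistability can be tested on relevant subsheaves. By Proposition \ref{prop:main}(1) and Step 2, the $\theta_\sigma$-semistable closed points are exactly the modules of $\sigma'$-semistable sheaves. Lemma \ref{lem:families}(2) completes the proof.
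\end{proof}

\begin{corollary}[Thaddeus-flips on the scheme of modules]\label{cor:flips}
Suppose $k$ has characteristic zero and $d\ge2$. Let $L_0,L_1$ be ample line bundles on $X$, and embed $X$ as in Example \ref{ex:param}. For $q\gg p\gg0$, the two Gieseker moduli spaces with Hilbert polynomial $P$ are joined by finitely many Thaddeus-flips between quotients of $Y$, each of which is a moduli space $\mathcal M_{\sigma'}$.
\end{corollary}
\begin{proof}
Regard $L_0$ and $L_1$ as rational ample classes on $\PP$. Pass from the system $(L_0^i)_i$ to $(L_1^i)_i$ by changing one $\alpha_i$ at a time. Do this linearly for $i\ne d-1$, and for $i=d-1$ use the segments
\[
L_0^{d-2-j}L_1^{j}\bigl((1-t)L_0+tL_1\bigr),\qquad 0\le t\le1,\quad j=0,\dots,d-2 .
\]
The resulting parameters trace out a polygonal path $\Sigma$.

In characteristic zero, \cite[Theorem 1.4]{PRT} bounds the $d$-dimensional sheaves of a fixed numerical class on a projective manifold that are slope-semistable for some pair $(\alpha_d,\,\omega D_1\cdots D_{d-2})$. Here the $D_j$ are fixed rational ample divisor classes, and $\alpha_d$ and $\omega$ vary in compact sets of ample classes. Applied on $\PP$, this verifies the hypothesis of Theorem \ref{thm:intermediate}. We include the two endpoints among the representatives in the proof of Theorem \ref{thm:comparison}, so that their weights give the two Gieseker moduli spaces.

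Along the polygonal path of weights $\theta_\sigma$, the semistable locus changes at finitely many points. The locus at such a point contains the loci on either side. These inclusions induce Thaddeus-flips in the sense of \cite{GRT1}.
\end{proof}

\subsection{Simpson's Quot scheme}
Keep the hypotheses of Theorem \ref{thm:master}. Let $L$ be an ample line bundle whose numerical class lies in the span of the $H_j$, and put $r=\chi(E\otimes L^m)$ for a sheaf $E$ with $P_E=P$. In the Quot scheme of $k^r\otimes L^{-m}$ used by Simpson \cite{Sim}, let $R^\circ$ be the open subscheme of quotients $E$ such that $P_E=P$, the map $k^r\to H^0(E\otimes L^m)$ is bijective, and $E\otimes L^m$ has no higher cohomology. Let $R^\sigma\subset R^\circ$ be the locus of $\sigma$-semistable sheaves, and let $R$ be the scheme-theoretic closure of $\bigcup_{\sigma\in\Sigma}R^\sigma$ in $R^\circ$.

\begin{corollary}[Changing the linearisation on one Quot scheme]\label{cor:quot}
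For $m\gg0$ and each $\sigma\in\Sigma$ there is a $GL_k(r)$-linearised line bundle on $R$ whose GIT-semistable locus is $R^\sigma$. The corresponding quotient is $\mathcal M_\sigma$.
\end{corollary}
\begin{proof}
Consider the sheaves $F\oplus E/F$, where $E$ is semistable for some element of $\Sigma$ and $F\subset E$ is relevant. They form a bounded set. Choose $m$ so that their twists by $L^m$ are globally generated and have no higher cohomology. Then $[R^\sigma/GL_k(r)]=\mathfrak M_\sigma$.

Now let $\cF$ be the set of all sheaves parametrised by $R^\circ$, choose $p$ so that they are $p$-acyclic, and apply Theorem \ref{thm:comparison}. The functor $\Hom(T,-)$ gives a morphism $[R^\circ/GL_k(r)]\to[Y/G]$. The preimage of the $\theta(\sigma)$-semistable locus is $R^\sigma$, which is therefore open. Let $\mathcal L$ be the pullback to $R$ of the line bundle given by the character $\theta(\sigma)$.

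A semi-invariant $f$ on $Y$ for a positive power of this character pulls back to an invariant section. Its non-vanishing locus $R_f$ lies in $R^\sigma$ and satisfies $[R_f/GL_k(r)]\cong[Y_f/G]$. So $R_f$ is the quotient of an affine scheme by a free action of $G$, and is affine. The sets $R_f$ cover $R^\sigma$. Hence $R^\sigma$ is a saturated open subset of $R^{ss}(\mathcal L)$. Its image in the quasi-projective quotient of $R^{ss}(\mathcal L)$ \cite[Theorem 1.10 and Appendix 1C]{MFK} is the projective scheme $\mathcal M_\sigma$, so this image is closed. Thus $R^{ss}(\mathcal L)\setminus R^\sigma$ is open in $R$.

If this open set is non-empty, it contains a sheaf $E$ that is semistable for another element of $\Sigma$. Theorem \ref{thm:comparison}(2) gives a relevant $F\subset E$ of positive weight. The subspace $H^0(F\otimes L^m)\subset k^r$ defines a one-parameter subgroup that degenerates $E$ to $F\oplus E/F$ \cite[Lemma 4.4.3]{HL}, and the limit lies in $R$ by the choice of $m$. Under $\Hom(T,-)$ this becomes the degeneration attached to the submodule $\Hom(T,F)$, which has negative Mumford weight \cite[\S3]{King}. So every invariant section of a positive power of $\mathcal L$ vanishes at $E$, a contradiction.
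\end{proof}

\end{document}
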